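# Characteristic Curves for the Degasperis–Procesi and Novikov Equations Beyond Multipeakons: Explicit Formulas and a Universal $t^{1/4}$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundmark and Shuaib computed the characteristic curves of the multipeakon solutions of the Degasperis–Procesi and Novikov equations. We give formulas that hold when the initial momentum is an arbitrary finite measure. We then determine the long-time behaviour of the curves for every nonnegative, compactly supported momentum that is not purely singular. Particles inside the absolutely continuous part advance like $t^{1/4}$, according to a profile that is the same for all data and for both equations. The profile is characterized by an obstacle problem, and it is elementary up to the sharp threshold $2^{4/3}5^{-5/6}$.

**Key words:** characteristic curves; peakons; Degasperis–Procesi equation; Novikov equation; long-time asymptotics

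## 1 Introduction

The Degasperis–Procesi (DP) equation
$$m_t+m_xu+3mu_x=0,\qquad m=u-u_{xx},\tag{1.1}$$
and the Novikov equation
$$m_t+m_xu^2+3muu_x=0,\qquad m=u-u_{xx},\tag{1.2}$$
are integrable relatives of the Camassa–Holm equation. Their *characteristic curves* $x=\xi(t,a)$, with $\xi(0,a)=a$, solve $\dot\xi=u$ and $\dot\xi=u^2$, respectively. Both equations have *multipeakon* solutions $u=\sum_{i=1}^Nm_i(t)e^{-|x-x_i(t)|}$, whose momentum $m$ is a finite sum of point masses. Lundmark and Shuaib [14] found all characteristic curves of these solutions by treating them as paths of "ghostpeakons" with zero amplitude.

Their formulas are indexed by the gaps between finitely many peakons, so they do not apply to a continuous distribution of momentum. This article removes that restriction in two steps.

First, for any finite signed measure as initial momentum, we express $\xi(t,a)$ through the solution of linear equations determined by the data.

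Second, we find where the particles go. Let the initial momentum be nonnegative and compactly supported, and let $m_{\rm ac}$ be the density of its absolutely continuous part, assumed nonzero. Put
$$\kappa=\int_{\mathbb R}m_{\rm ac}^{\,q}\,dx,\qquad \omega(a)=\frac1\kappa\int_{-\infty}^am_{\rm ac}^{\,q}\,dx,\qquad q=\begin{cases}1/3&\text{(DP)},\\ 2/3&\text{(Novikov)}.\end{cases}\tag{1.3}$$
Our main result, Theorem 7.1, says that
$$\lim_{t\to\infty}\frac{\xi(t,a)}{\kappa^{3/4}t^{1/4}}=X(\omega(a))$$
for a single increasing homeomorphism $X:[0,1]\to[0,\infty]$. On $[0,1]$, the identity $X(\omega)=4(\omega/3)^{3/4}$ holds precisely when
$$\omega\le\omega_*:=2^{4/3}5^{-5/6}\approx0.659.$$
No smoothness is assumed, and the singular part of the momentum has no effect on the limit. For a pure multipeakon solution, by contrast, every particle between two peakons has a positive asymptotic speed.

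### Outline of the article

Section 2 defines the flow and discusses earlier work, and Section 3 recalls the multipeakon formulas. The formulas for arbitrary momentum are proved in Section 4. Section 5 studies the obstacle problem that defines $X$. Section 6 attaches to each particle and time two sets of eigenvalues that satisfy a discrete version of this problem. The scaling limit is taken in Section 7.

## 2 Background

Write $E(x)=e^{-|x|}$ and $S(x)=\operatorname{sgn}(x)e^{-|x|}$, with $\operatorname{sgn}0=0$. Let $\mu=\frac12m(\cdot,0)$ be a finite signed Borel measure.

**Definition 2.1.** The *flow* of $\mu$ is the solution $\xi(t,a)$, $w(t,a)$, with $\xi(0,a)=a$ and $w(0,a)=1$, of
$$\dot\xi=u(\xi,t),\qquad \dot w=-u_x(\xi,t)\,w,\qquad d\mu_t=w^2\,d\mu\qquad\text{(DP)},$$
$$\dot\xi=u(\xi,t)^2,\qquad \dot w=-(uu_x)(\xi,t)\,w,\qquad d\mu_t=w\,d\mu\qquad\text{(Novikov)},$$
where
$$u(x,t)=\int E(x-\xi(t,b))\,d\mu_t(b),\qquad u_x(x,t)=-\int S(x-\xi(t,b))\,d\mu_t(b).$$

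For smooth data this is the usual Lagrangian form of (1.1) and (1.2). For finitely many atoms it is the system of peakon ODEs, with a ghostpeakon at every other label.

Local existence and uniqueness follow from Picard's theorem. Indeed, replace $\operatorname{sgn}(\xi(a)-\xi(b))$ by $\operatorname{sgn}(a-b)$ throughout, also inside the absolute values. This gives a smooth ODE for a bounded Lipschitz function $\xi-a$ and a bounded Borel function $\ln w$. Its solution has $\partial_a\xi=w^{-1}$ (DP) or $\partial_a\xi=w^{-2}$ (Novikov) almost everywhere. So $\xi(t,\cdot)$ is increasing and bi-Lipschitz, and the replacement changes nothing.

Suppose that $\mu\ge0$. The DP flow conserves $\mu_t(\mathbb R)$. The Novikov flow conserves $\iint E(\xi(a)-\xi(b))\,d\mu_t\,d\mu_t$, which dominates $u^2$ by the Cauchy–Schwarz inequality. In both cases
$$|u_x|\le u\le\mu(\mathbb R),\tag{2.1}$$
so the flow is global.

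**Remark 2.2** (earlier formulas). For the Camassa–Holm equation, which we do not treat, solution formulas for general data are due to McKean [16] and Li [11]. Li's method, like that of Section 4, is a continuous version of Symes's solution of the Toda lattice by triangular factorization [19]. The peakon Lax matrices underlying Lemma 4.2 come from [4] and [9].

The closest recent work is by Liu, Luo and Yin [12], on strong solutions of Novikov's equation in $H^s$, $s>5/2$. They factorize the exponential of the initial Lax operator, express the energy behind a characteristic as a distance, and use the initial momentum to analyse the flow map up to breaking. The Novikov half of Theorem 4.1 should be regarded as a version of their approach for measures.

**Remark 2.3** (earlier asymptotics). For global solutions, it is shown in [12] that this energy tends to zero and that characteristics separate, without rates. Global existence for the DP equation is characterized in [15]. Peakon trains on the scale $x\sim t$ were established for the Camassa–Holm equation in [6]. We know of no earlier determination of the growth of DP or Novikov characteristics for continuous momentum.

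Constrained equilibrium problems like that of Section 5 go back to Lax and Levermore [10]; see also [5, 18]. The probability measure in Section 6 is a discrete Cauchy two-matrix model [1].

## 3 Review of formulas for pure $N$-peakon solutions

*Spectral data* consist of numbers $0<\lambda_1<\dots<\lambda_N$ and $b_n=b_n(0)e^{t/\lambda_n}>0$. For $I,J\subset\{1,\dots,N\}$, let $\lambda_I$ and $b_I$ denote products over $I$, and put
$$\Delta_I^2=\prod_{i<i'\in I}(\lambda_i-\lambda_{i'})^2,\qquad U_k^p=\sum_{|I|=k}\frac{\Delta_I^2\lambda_I^pb_I}{\prod_{i<i'\in I}(\lambda_i+\lambda_{i'})},\qquad \Omega(I,J)=\frac{\Delta_I^2\Delta_J^2b_Ib_J}{\prod_{i\in I,\,i'\in J}(\lambda_i+\lambda_{i'})}.$$
Here $p$ is a label on $U_k^p$, and empty sums are zero. Let
$$U_k=U_k^0,\quad V_k=U_k^1,\quad T_k=U_k^{-1},\quad W_k=U_kV_k-U_{k+1}V_{k-1},\quad Z_k=T_kU_k-T_{k+1}U_{k-1}.$$
The DP solutions with $x_1<\dots<x_N$ and all amplitudes positive are exactly those given by [13]
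$$e^{x_{N+1-k}}=\frac{U_k}{V_{k-1}},\qquad m_{N+1-k}=\frac{(U_kV_{k-1})^2}{W_kW_{k-1}}.\tag{3.1}$$
The corresponding Novikov solutions, which we mark with hats, are given by [9]
$$e^{2\hat x_{N+1-k}}=\frac{Z_k}{W_{k-1}},\qquad \hat m_{N+1-k}=\frac{\sqrt{Z_kW_{k-1}}}{U_kU_{k-1}}.\tag{3.2}$$
The characteristics in the $k$th gap from the right are [14]
$$e^{\xi}=\frac{U_{k+1}+\theta U_k}{V_k+\theta V_{k-1}}\quad\text{(DP)},\qquad e^{2\xi}=\frac{Z_{k+1}+\theta Z_k}{W_k+\theta W_{k-1}}\quad\text{(Novikov)},\qquad\theta>0.\tag{3.3}$$

The Cauchy–Binet formula and the Vandermonde and Cauchy determinants give
$$\mathcal G_k^p:=\det\Big(\sum_{n,n'}\frac{2b_nb_{n'}\lambda_n^i\lambda_{n'}^{i'}}{\lambda_n+\lambda_{n'}}\Big)_{i,i'=p}^{p+k-1}=2^k\sum_{|I|=|J|=k}\Omega(I,J)(\lambda_I\lambda_J)^p.\tag{3.4}$$
It is known that $Z_k=\mathcal G_k^0$ and $W_k=\mathcal G_k^1$; see [9, 13] or [2, Section 2.2].

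Each Novikov solution has a DP *companion* with the same spectral data, a correspondence studied by Chang [2]. Since
$$\frac{W_{k-1}}{U_kU_{k-1}}=\frac{V_{k-1}}{U_k}-\frac{V_{k-2}}{U_{k-1}},\qquad \frac{Z_k}{U_kU_{k-1}}=\frac{T_k}{U_{k-1}}-\frac{T_{k+1}}{U_k},$$
telescoping as in [14] yields
$$\sum_{l\ge i}\hat m_le^{-\hat x_l}=e^{-x_i},\qquad \sum_l\hat m_le^{\hat x_l}=\sum_n\frac{b_n}{\lambda_n}.\tag{3.5}$$

## 4 Characteristic curves for arbitrary momentum

Let $g=1+\operatorname{sgn}-S$. This function is $C^1$, with $g'=E$ and $g(x)=e^x$ for $x\le0$. Let
$$Pf(a)=\int(1+\operatorname{sgn}(a-b))f(b)\,d\mu(b).$$
For the DP equation, define
$$L_0f(x)=\int g(x-y)f(y)\,d\mu(y),\qquad h_0=1,\qquad \langle f_1,f_2\rangle_a=\int_{(-\infty,a)}f_1f_2\,d\mu.$$
For the Novikov equation, define
$$L_0f(x)=\int E(x-y)Pf(y)\,d\mu(y),\qquad h_0=u(\cdot,0),$$
$$\langle f_1,f_2\rangle_a=\frac12\int_{-\infty}^a(f_1f_2+f_1'f_2')\,dx+\frac12f_1(a)f_2(a).$$
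In both cases $L_0$ is bounded on bounded Borel functions, and we put $h_s=e^{-sL_0}h_0$. In the Novikov case $h_s$ is the convolution of $E$ with a finite measure, so $h_s\in H^1$.

**Theorem 4.1.** *Let $\mu$ be a finite signed measure whose flow exists on $[0,t]$, and let $a$ not be an atom of $\mu$. Let $G$ be the operator on $L^2(0,t)$ with kernel $2\langle h_s,h_{s'}\rangle_a$, and let $\chi(s)=h_s(a)$. Then $1-G$ is invertible. For the DP equation,*
$$e^{\xi(t,a)}=\frac{e^a+2\big(\chi,(1-G)^{-1}\langle h_\bullet,\exp\rangle_a\big)}{h_t(a)+2\big(\chi,(1-G)^{-1}\langle h_\bullet,h_t\rangle_a\big)},\tag{4.1}$$
*with nonzero denominator. For the Novikov equation,*
$$e^{2\xi(t,a)}=e^{2a}\Big(1+2\big(\chi,(1-G)^{-1}\chi\big)\Big).\tag{4.2}$$
*Here $(\cdot,\cdot)$ is the inner product of $L^2(0,t)$.*

The countably many remaining labels are obtained by continuity.

For the proof, let kernels act by integration against $\mu$, and put $v=we^\xi$. In the DP case, set
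$$\phi=w,\qquad Bf=\phi P(\phi f),\qquad L(a,b)=w(a)w(b)\,g(\xi(a)-\xi(b)).$$
In the Novikov case, set
$$\phi=w\,u(\xi),\qquad Bf=\phi Pf,\qquad K(a,b)=w(a)w(b)E(\xi(a)-\xi(b)),\qquad L=KP.$$

**Lemma 4.2.** *In both cases $\dot v=Bv$, $\dot\phi=(B-L)\phi$ and $\dot L=[B,L]$. In the Novikov case, moreover,*
$$\dot K=BK+KB^T-2\,\phi\otimes\phi.\tag{4.3}$$

*Proof.* The first equation follows from
$$\int(1+\operatorname{sgn}(a-b))e^{\xi(b)}\,d\mu_t(b)=e^{\xi(a)}(u-u_x)(\xi(a)).$$

*DP.* The operator $B-L$ has the skew kernel $w(a)w(b)S(\xi(a)-\xi(b))$, which gives the equation for $\phi$. The equation $\dot L=[B-L,L]$ follows by integrating, in $z$, the identity
$$E(x-y)[E(x-z)-E(y-z)]+g(x-y)[S(x-z)+S(y-z)]=S(x-z)g(z-y)-g(x-z)S(z-y).$$
To check it, we may replace $g$ by the odd function $g-1$, since the constant contributes equally to both sides. Both sides are then odd under $x\leftrightarrow y$, and even under a sign change of all variables. For $z<y<x$ both equal $e^{z-y}-e^{z-x}$, and for $y<z<x$ both equal $e^{z-x}-e^{y-z}$. When $z$ coincides with $x$ or $y$, and $x\ne y$, each side is the mean of its one-sided limits in $z$.

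*Novikov.* For $x\ge y$,
$$\int\operatorname{sgn}(x-\xi)E(\xi-y)\,d\mu_t=u(y)-E(x-y)(u+u_x)(x),$$
$$\int\operatorname{sgn}(y-\xi)E(\xi-x)\,d\mu_t=E(x-y)(u-u_x)(y)-u(x).$$
Multiply these by $u(x)$ and $u(y)$, respectively, and add. With $x=\xi(a)$ and $y=\xi(b)$, the result is $\dot K(a,b)/(w(a)w(b))$. Since $K1=\phi$, this proves (4.3).

Next, $Pf+P^Tf=2\int f\,d\mu$, so (4.3) says that $\dot Kf=BKf-L(\phi f)$. Taking $f=1$ gives the equation for $\phi$. Replacing $f$ by $Pf$ gives the equation for $L$. ∎

*Proof of Theorem 4.1.* Define $R_s$ by $\dot R=BR$, $R_0=1$. Like $B$, the operators $R_s^{\pm1}$ act on functions restricted to any half-line $(-\infty,a]$. By Lemma 4.2, $L=R_sL_0R_s^{-1}$ at time $s$, and
$$R_sh_s=\phi_s,\qquad R_s\exp=v_s.\tag{4.4}$$

*DP.* Put $\ell_s(f)=\langle\phi_s,R_sf\rangle_a$. Since $B+B^T=2\phi\otimes\phi$ and $a$ is not an atom,
$$\frac d{ds}\langle R_sf_1,R_sf_2\rangle_a=2\ell_s(f_1)\ell_s(f_2),\qquad \frac d{ds}(R_sf)(a)=2\phi_s(a)\ell_s(f).\tag{4.5}$$
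Let $Q$ be the Volterra operator with kernel $2\ell_{s'}(h_s)$ for $s'\le s$. Integrate the two identities (4.5) over $[0,s]$, with $f_1=h_s$ in the first and $f=h_s$ in the second. This gives
$$(1-Q)\,\ell_\bullet(f)=\langle h_\bullet,f\rangle_a,\qquad (1-Q)\,\phi_\bullet(a)=\chi.$$
Evaluating the first equation at time $s$, with $f=h_{s''}$ and $s''\ge s$, shows that $1-G=(1-Q)(1-Q)^T$. Hence $1-G$ is invertible, and
$$(R_tf)(a)=f(a)+2\big(\phi_\bullet(a),\ell_\bullet(f)\big)=f(a)+2\big(\chi,(1-G)^{-1}\langle h_\bullet,f\rangle_a\big).$$
By (4.4), the numerator of (4.1) is $we^\xi$ and the denominator is $w$.

*Novikov.* At time $s$, define a measure on $(-\infty,a]$ by
$$\pi_s=\mu|_{(-\infty,a)}+\frac{e^{\xi(a)}}{w(a)}\Big(\int_{[a,\infty)}e^{-\xi}\,d\mu_s\Big)\delta_a.$$
Then $\int K(x,b)\,d\pi_s(b)=\phi_s(x)$ for $x\le a$, and $\int v_s\,d\pi_s=e^{\xi(a)}u(\xi(a))$. Define another finite measure on $(-\infty,a]$ by $\ell_s(f)=\int R_sf\,d\pi_s$.

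By (4.3) and (4.4),
$$\big((R_s^{-1}\otimes R_s^{-1})K_s\big)(x,y)=E(x-y)-2\int_0^sh_{s'}(x)h_{s'}(y)\,ds'.$$
Apply $\ell_s$ in the variable $y$. If $Q$ now denotes the Volterra operator with kernel $2\ell_s(h_{s'})$ for $s'\le s$, the result is
$$\big((1+Q)h_\bullet(x)\big)(s)=\int E(x-y)\,d\ell_s(y),\qquad x\le a.\tag{4.6}$$

Integration by parts shows that $\langle E(\cdot-y),f\rangle_a=f(y)$ for $y\le a$. Pairing (4.6) with $h_{s''}$ therefore shows that $(1+Q)G$ has kernel $2\ell_s(h_{s''})$. Thus $(1+Q)(1-G)$ is the identity plus an operator whose kernel vanishes for $s''<s$. The same is true of $(1+Q)(1-G)(1+Q)^T$. This operator is symmetric, so it is the identity, and $(1-G)^{-1}=(1+Q)^T(1+Q)$.

At $x=a$, the right-hand side of (4.6) is $e^{-a}\ell_s(\exp)=e^{\xi-a}u(\xi)$. Consequently
$$2e^{2a}\big(\chi,(1-G)^{-1}\chi\big)=\int_0^t2u(\xi)^2e^{2\xi}\,ds=e^{2\xi(t,a)}-e^{2a}.\qquad∎$$

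**Corollary 4.3.** *Let $\mu^N\to\mu$ weakly, where the measures are nonnegative and supported in a fixed compact set. Then $\xi^N(t,a)\to\xi(t,a)$ for all $t\ge0$ and all $a$.*

*Proof.* In the DP case, the exponential series shows that $h^N_s(x)\to h_s(x)$ locally uniformly in $(s,x)$.

In the Novikov case, $L_0f$ is an integral against the measure $(1+\operatorname{sgn}(y-z))\,d\mu(y)\,d\mu(z)$. This measure depends weakly continuously on $\mu$, because $\operatorname{sgn}(y-z)[\psi(y,z)-\psi(z,y)]$ is continuous whenever $\psi$ is. Since $y\mapsto E(\cdot-y)$ is continuous into $H^1$, the series gives $h_s^N\to h_s$ in $H^1$, locally uniformly in $s$.

So all terms in (4.1) and (4.2) converge if $a$ is not an atom of any of the measures. Such labels are dense. The others follow because the maps $\xi^N(t,\cdot)$ are increasing and $\xi(t,\cdot)$ is continuous. ∎

**Example 4.4.** For $\mu=c\delta_0$ and $a>0$, the operator $G$ has rank one. Formula (4.1) gives $e^\xi=e^{ct}+e^a-1$, and (4.2) gives $e^{2\xi}=e^{2c^2t}+e^{2a}-1$. These are the ghostpeakons (3.3) with $N=1$ and $k=0$.

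## 5 The limit profile

Let $d\sigma=\frac{\sqrt3}{6\pi}\lambda^{-2/3}\,d\lambda$ on $(0,\infty)$. For a signed measure $\nu$ with $|\nu|\le C\sigma$, put
$$p_\nu(z)=\int\ln|1-z/\lambda|\,d\nu(\lambda).$$
This function is continuous on $\mathbb C$, is $O(|z|^{1/3})$, vanishes at $0$, and has Laplacian $2\pi\nu$. Its values on the negative axis determine $\nu$, by uniqueness for Stieltjes transforms. We have $p_\sigma(z)=\operatorname{Re}(-z)^{1/3}$, and therefore
$$2p_\sigma(z)=p_\sigma(-z)=z^{1/3},\qquad z>0.\tag{5.1}$$

**Definition 5.1.** Let $\tau\ge0$ and $0<\omega<1$. A *solution of Problem $(\tau,\omega)$* is a pair $(\nu,X)$, with $0\le\nu\le\sigma$ and $X\in\mathbb R$, such that $p_\nu(-r)-(1-\omega)r^{1/3}$ is bounded for $r>0$, and the function
$$\Phi(z)=\frac\tau z+2p_\nu(z)-p_\nu(-z),\qquad z>0,$$
satisfies $\Phi\ge X$ on $\operatorname{supp}\nu$ and $\Phi\le X$ on $\operatorname{supp}(\sigma-\nu)$.

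Supports are taken in $(0,\infty)$. The growth condition makes both supports nonempty, and together they cover $(0,\infty)$. By connectedness they have a common point, which we call a *contact point*.

**Lemma 5.2.** *Let $\delta\ne0$ and $|\delta|\le C\sigma$. Suppose that $p_\delta$ is bounded above on the negative axis, and that $\delta\ge0$ on the set $\{z>0:p_\delta(z)>\gamma\}$. Then $p_\delta\le\gamma$ on $\mathbb C$.*

*Proof.* The continuous function $\max(p_\delta,\gamma)$ is subharmonic away from the origin, hence everywhere. It is bounded on a ray and has order less than $1/2$. By the Phragmén–Lindelöf theorem it is bounded, and so it is constant. If the constant exceeded $\gamma$, then $p_\delta$ would be constant and $\delta=0$. ∎

**Lemma 5.3.** *Let $(\nu_i,X_i)$ solve Problem $(\tau,\omega_i)$ for $i=1,2$, where $\omega_1\ge\omega_2$. Then $X_1\ge X_2$. The inequality is strict if $\tau>0$ and $\nu_1\ne\nu_2$. In particular, Problem $(1,\omega)$ has at most one solution.*

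*Proof.* If $\nu_1=\nu_2$, evaluation at a contact point gives $X_1=X_2$. Otherwise put $\delta=\nu_1-\nu_2$ and $C_+=\sup_{r\ge0}p_\delta(-r)<\infty$.

Suppose that $2p_\delta(z)>C_++X_1-X_2$ at some $z>0$. Then $\Phi_1(z)-\Phi_2(z)>X_1-X_2$, so $\Phi_1(z)>X_1$ or $\Phi_2(z)<X_2$. Near $z$ we then have $\nu_1=\sigma$ or $\nu_2=0$, and in either case $\delta\ge0$. Lemma 5.2 gives $2\sup_{\mathbb C}p_\delta\le C_++X_1-X_2$. Since $C_+\le\sup_{\mathbb C}p_\delta$,
$$X_1-X_2\ge\sup_{\mathbb C}p_\delta\ge p_\delta(0)=0.$$

If $\tau>0$, then $\Phi_i\to\infty$ at $0$, so $\nu_1=\nu_2=\sigma$ near $0$. Thus $p_\delta$ is harmonic and nonconstant on some slit plane $\mathbb C\setminus[\varepsilon,\infty)$. It cannot attain its maximum at $0$. ∎

**Proposition 5.4.** *Let $X_0=4(\omega/3)^{3/4}$. If $\omega\le\omega_*$, then Problem $(1,\omega)$ has a solution with $X=X_0$. If $\omega>\omega_*$, every solution has $X>X_0$.*

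*Proof.* Put $c=(3/\omega)^{3/4}$ and $z_0=2c/(3\sqrt3)$, so that $X_0=4/c$. Let $\zeta(z)$ be the root of $c(\zeta-\zeta^3)=z$ with $\zeta(0)=1$. It is analytic and nonzero off $[z_0,\infty)$. Define
$$H(\zeta)=\frac{3\zeta+\zeta^{-1}}c,\qquad f(z)=H(\zeta(z))-X_0.$$
Then $f(0)=0$ and $f(-r)=\omega r^{1/3}+O(1)$. Moreover, $-f'=(c\zeta)^{-2}$ is bounded and is $O(|z|^{-2/3})$ at infinity. By Cauchy's formula, $\operatorname{Re}f=p_\eta$, where
$$d\eta=\frac1{\pi c^2}\operatorname{Im}\zeta(\lambda+i0)^{-2}\,d\lambda\quad\text{on }[z_0,\infty).$$

Write $\lambda=c\sqrt y\,(y-1)$ with $y>4/3$. Then $\zeta(\lambda+i0)=\frac12(\sqrt y-i\sqrt{3y-4})$, and
$$\frac{d\eta}{d\sigma}=\frac\omega{\sqrt3}\,y^{5/6}(3y-4)^{1/2}(y-1)^{-4/3}.$$
The logarithmic derivative has the sign of $5-3y$, and the maximum, at $y=5/3$, equals $\omega/\omega_*$. So $\nu=\sigma-\eta$ satisfies $\nu\le\sigma$, and it is nonnegative exactly when $\omega\le\omega_*$.

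For $z>0$, the three roots of the cubic are $\zeta_1=\zeta(z+i0)$, $\zeta_3=-\zeta(-z)$ and a remaining root $\zeta_2$. Vieta's formulas give $\sum H(\zeta_i)=1/z$. Using (5.1), we get
$$\Phi(z)-X_0=\frac1z-2\operatorname{Re}f(z)+f(-z)-X_0=\operatorname{Re}\big(H(\zeta_2)-H(\zeta_1)\big).$$
This vanishes for $z\ge z_0$, where $\zeta_2=\bar\zeta_1$. For $0<z<z_0$ we have $0<\zeta_2<\zeta_1$ and $\zeta_1^2+\zeta_1\zeta_2+\zeta_2^2=1$. Hence $3\zeta_1\zeta_2<1$, and
$$H(\zeta_2)-H(\zeta_1)=\frac{\zeta_1-\zeta_2}c\Big(\frac1{\zeta_1\zeta_2}-3\Big)>0.$$
This proves the first claim.

For the second, let $(\nu_1,X_1)$ be a solution, and repeat the proof of Lemma 5.3 with $(\nu_2,X_2)=(\sigma-\eta,X_0)$. The alternative $\Phi_2(z)<X_2$ never occurs, so positivity of $\nu_2$ is not needed. Since $\nu_1\ge0$ and $\nu_2\not\ge0$, the measures differ, and $X_1>X_0$. ∎

## 6 Peakons and random sets of eigenvalues

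### 6.1 Finitely many peakons

Fix spectral data and an index $1\le j<N$, and put $k=N-j$. In terms of the DP solution (3.1), consider
$$\sum_{n\ge0}r^n\sum_{i_1<\dots<i_n}\ \prod_{l=1}^nm_{i_l}\prod_{l=1}^{n-1}\big(1-e^{x_{i_l}-x_{i_{l+1}}}\big)^2.\tag{6.1}$$
Call this polynomial $D(r)$ when the indices are unrestricted, $D_-(r)$ when they are all $\le j$, and $D_+(r)$ when they are all $>j$.

By (3.4), the formula
$$\mathbb P(I,J)=2^k\,\Omega(I,J)\lambda_I\lambda_J/\mathcal G_k^1,\qquad |I|=|J|=k,$$
defines a time-dependent probability measure, symmetric in $I$ and $J$.

**Lemma 6.1.** *We have $D(r)=\prod_n(1+r/\lambda_n)$ and $\sum m_ie^{x_i}=\sum b_n/\lambda_n$. Moreover,*
$$\frac{\mathcal G_{k+1}^0}{\mathcal G_k^1}=\sum_{i\le j}m_ie^{2x_i},\qquad \frac{\mathcal G_{k-1}^2}{\mathcal G_k^1}=\sum_{i>j}m_ie^{-2x_i},\tag{6.2}$$
$$\mathbb E\prod_{n\in I}\Big(1+\frac r{\lambda_n}\Big)=D_+(r),\qquad \mathbb E\prod_{n\notin I}\Big(1+\frac r{\lambda_n}\Big)=D_-(r).\tag{6.3}$$

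*Proof.* In an orthonormal basis of $L^2(\mu)$, the DP objects of Section 4 become
$$L_{ii'}=\sqrt{m_im_{i'}}\,g(x_i-x_{i'}),\qquad \phi_i=\sqrt{m_i},\qquad v_i=\sqrt{m_i}\,e^{x_i}.$$
Put $\tilde v_i=\sqrt{m_i}\,e^{-x_i}$. Then $L+L^T=2\phi\phi^T$, and $L_{ii'}=v_i\tilde v_{i'}$ for $i\le i'$.

In the matrix $(g(x_i-x_{i'}))$, subtracting $e^{x_1-x_2}$ times the second row from the first leaves the row $((1-e^{x_1-x_2})^2,0,\dots,0)$. By induction, the terms of (6.1) are the principal minors of $rL$. So $D=\det(1+rL)$, and $D_\mp$ are the determinants of its two diagonal blocks.

By (3.1), $\phi^Tv=\frac d{dt}e^{x_N}=\sum b_n/\lambda_n$. By Lemma 4.2 and the skewness of $B-L$, we have $\frac d{dt}\phi^TL^pv=\phi^TL^{p+1}v$. Hence $\phi^TL^pv=\sum b_n\lambda_n^{-p-1}$ for all $p\ge0$. It follows that $L$ has the eigenvalues $1/\lambda_n$, and that $v=\sum e_n$ with
$$Le_n=e_n/\lambda_n,\qquad \phi^Te_n=b_n/\lambda_n.$$
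Now $L+L^T=2\phi\phi^T$ gives $e_n^Te_{n'}=2b_nb_{n'}/(\lambda_n+\lambda_{n'})$. Thus $\mathcal G_k^p$ is the Gram determinant of $L^{-p}v,\dots,L^{-p-k+1}v$.

Let $\mathcal R_i$ be the span of the last $i$ coordinate vectors. If $f\in\mathcal R_i$, then $Lf-(\tilde v^Tf)v\in\mathcal R_{i-1}$. Induction and a dimension count give
$$\mathcal R_i=\operatorname{span}(L^{-1}v,\dots,L^{-i}v).$$
The first ratio in (6.2) is therefore the squared distance from $v$ to $\mathcal R_k$, as claimed.

Since $(Lf)_1=v_1\tilde v^Tf$, we have $\tilde v^TL^{-i}v=\delta_{i1}$ for $1\le i\le N$. The squared norm of the functional $\tilde v^T$ on $\mathcal R_k$ is thus the $(1,1)$ entry of the inverse Gram matrix of $L^{-1}v,\dots,L^{-k}v$. This is the second identity in (6.2).

Finally, for any function $\psi$, the Cauchy–Binet formula gives
$$\mathbb E\prod_{n\in I}\psi(\lambda_n)=\frac1{\mathcal G_k^1}\det\big((L^{-i}v)^T\psi(L^{-1})L^{-i'}v\big)_{i,i'=1}^k.$$
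The right-hand side is the determinant of the lower right $k\times k$ block of $\psi(L^{-1})$. Take $\psi=1+r/\lambda$ for the first identity in (6.3). For the second, take $\psi=(1+r/\lambda)^{-1}$ and use Jacobi's theorem on complementary minors. ∎

In particular, $\sum m_i=\operatorname{tr}L=\sum1/\lambda_n$. Comparing (6.2) with (3.2) also gives
$$e^{2\hat x_j}=\sum_{i\le j}m_ie^{2x_i}.\tag{6.4}$$
This holds for $j=N$ too, since $Z_1=\mathcal G_1^0=v^Tv$.

From now on, $\xi(t)$ means $x_j(t)$ when we study the DP equation and $\hat x_j(t)$ when we study the Novikov equation. The polynomials $D_\pm$ always refer to the DP solution or companion. In the next two lemmas, $C$ depends only on upper bounds for $\sum1/\lambda_n$ and $\mu(\mathbb R)$.

**Lemma 6.2.** *For $t\ge0$ and $r>0$,*
$$\mathcal G^0_{k+1}/\mathcal G_k^1\le Ce^{2\xi},\qquad \mathcal G^2_{k-1}/\mathcal G_k^1\le Ce^{-2\xi},$$
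$$D_-(r;t)\le D_-(r;0),\qquad D_+(r;t)\le e^{2(\xi(t)-\xi(0))}D_+(r;0).$$

*Proof.* For the DP equation, the first two bounds are immediate from (6.2). For the Novikov equation, the first follows from (6.4). The second follows from (6.2) and (2.1), because (3.5) gives
$$e^{-x_{j+1}}\le\hat u(\hat x_j)e^{-\hat x_j}.\tag{6.5}$$

Put $A=\sum_{i\le j}m_ie^{x_i}$. For $i>j$, the equations of motion are those of the $k$ rightmost peakons alone, with additional terms $Ae^{-x_i}$ in $\dot x_i$ and $2m_iAe^{-x_i}$ in $\dot m_i$. The $k$-peakon system conserves $D_+$, by Lemma 6.1 applied to that system. The additional terms preserve $m_ie^{-2x_i}$ and all differences $e^{x_i}-e^{x_{i'}}$.

Each nonconstant term of (6.1) can be written as
$$r^ne^{2x_{i_1}}\prod_{l=1}^nm_{i_l}e^{-2x_{i_l}}\prod_{l=1}^{n-1}\big(e^{x_{i_{l+1}}}-e^{x_{i_l}}\big)^2.$$
The additional terms therefore contribute $2Ae^{-x_{i_1}}$ to its logarithmic derivative. Hence
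$$0\le\partial_t\ln D_+\le2Ae^{-x_{j+1}}.$$
The symmetry $(x,t)\mapsto(-x,-t)$ turns the left inequality into $\partial_tD_-\le0$.

It remains to show that $Ae^{-x_{j+1}}\le\dot\xi$. For the DP equation, $\dot x_j\ge Ae^{-x_j}$. For the Novikov equation, differentiate (6.4), using (4.5) with $f_1=f_2=\exp$ for the companion. This gives $A=\hat u(\hat x_j)e^{\hat x_j}$, and (6.5) then gives $Ae^{-x_{j+1}}\le\hat u(\hat x_j)^2=\dot\xi$. ∎

Define
$$F_{I,J}(n)=b_n(t)\,\frac{\prod_{i\in I\setminus\{n\}}(1-\lambda_n/\lambda_i)^2}{\prod_{i\in J}(1+\lambda_n/\lambda_i)},\qquad \mathcal F(n,n')=F_{I,J}(n)F_{J,I}(n').$$

**Lemma 6.3.** *For each $t\ge0$ there are sets $I,J$ with the following properties.*

1. *If $n\notin I$ and $n'\notin J$, then $e^{-2\xi}\mathcal F(n,n')\le C(nn')^2(\lambda_n+\lambda_{n'})$.*
2. *If $n\in I$ and $n'\in J$, then $e^{2\xi}/\mathcal F(n,n')\le C(nn')^2(\lambda_n+\lambda_{n'})$.*
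3. *For $\mathcal K=I$ and $\mathcal K=J$, and for all integers $l\ge1$,*
$$\prod_{n\in\mathcal K}\Big(1+\frac l{\lambda_n}\Big)\le Cl^2e^{2(\xi(t)-\xi(0))}D_+(l;0),\qquad \prod_{n\notin\mathcal K}\Big(1+\frac l{\lambda_n}\Big)\le Cl^2D_-(l;0).$$

*Proof.* From the definition of $\Omega$, if $n\notin I$ and $n'\notin J$, then
$$\Omega(I,J)\lambda_I\lambda_J\,\frac{\mathcal F(n,n')}{\lambda_n+\lambda_{n'}}=\Omega(I\cup\{n\},J\cup\{n'\}).$$
If instead $n\in I$ and $n'\in J$, put $I_0=I\setminus\{n\}$ and $J_0=J\setminus\{n'\}$. Then
$$\frac{\Omega(I,J)\lambda_I\lambda_J}{(\lambda_n+\lambda_{n'})\mathcal F(n,n')}=\Omega(I_0,J_0)(\lambda_{I_0}\lambda_{J_0})^2.$$
Sum over $I,J$ with $n,n'$ fixed, and use (3.4) and Lemma 6.2. We obtain
$$\mathbb E\,\frac{1_{n\notin I,\,n'\notin J}\,e^{-2\xi}\mathcal F(n,n')}{\lambda_n+\lambda_{n'}}\le C,\qquad \mathbb E\,\frac{1_{n\in I,\,n'\in J}\,e^{2\xi}}{(\lambda_n+\lambda_{n'})\mathcal F(n,n')}\le C.$$
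By (6.3) and Lemma 6.2, the products in property 3, divided by $e^{2(\xi(t)-\xi(0))}D_+(l;0)$ and $D_-(l;0)$ respectively, have expectation at most $1$.

Add all these nonnegative random variables, with weights $(nn')^{-2}$ and $l^{-2}$. The sum has bounded expectation. Choose $(I,J)$ for which it does not exceed its expectation. ∎

### 6.2 General momentum

Let $\mu\ge0$ have compact support, with $\kappa>0$. Fix a label $a$ that is not an atom and has $0<\omega(a)<1$, and write $\omega=\omega(a)$. Define
$$\alpha(y)=e^{-y},\qquad d\beta=e^{2y}\,d\mu\qquad\text{(DP)},$$
$$\alpha(y)=\int_{[y,\infty)}e^{-x}\,d\mu(x),\qquad d\beta=2e^{2y}\,dy\qquad\text{(Novikov)}.$$
Consider the series
$$\sum_{n\ge0}r^n\int_{y_1<\dots<y_n}\ \prod_{l=1}^n\big(\alpha(y_l)-\alpha(y_{l+1})\big)^2\,d\beta(y_l),\qquad \alpha(y_{n+1}):=0.\tag{6.6}$$
Call it $D$, $D_-$ or $D_+$ according as the variables range over $\mathbb R$, $(-\infty,a]$ or $(a,\infty)$. Only $y\ge\min\operatorname{supp}\mu$ matters for the DP equation, and only $y\le\max\operatorname{supp}\mu$ for the Novikov equation. So we may regard $|d\alpha|$ and $\beta$ as finite measures, and the series are entire.

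For peakon data with the $j$th peakon at $a$, the series (6.6) equal the polynomials (6.1) at $t=0$. In the Novikov case this follows from (3.5) and (6.4): on the gap $(\hat x_{i-1},\hat x_i)$, where $\hat x_0=-\infty$, the function $\alpha$ equals $e^{-x_i}$ and $\beta$ has mass $m_ie^{2x_i}$.

The next lemma is a third-order counterpart of the McKean–Ray law for strings [17].

**Lemma 6.4.** *As $r\to+\infty$,*
$$\ln D\sim\kappa r^{1/3},\qquad \ln D_-\sim\omega\kappa r^{1/3},\qquad \ln D_+\sim(1-\omega)\kappa r^{1/3}.$$

*Proof.* Restrict $\beta$ to the relevant interval. One of $|d\alpha|$ and $\beta$ is absolutely continuous, so they have no common atoms. Traverse the line from right to left, using their accumulated total mass $s\in[0,\bar s]$ as parameter and filling in jumps linearly. This gives nondecreasing Lipschitz functions $\alpha(s),\beta(s)$ that vanish at $0$.

Put $\rho=(2r)^{1/3}$. By Picard iteration, (6.6) equals $\Psi_3(\bar s)$, where
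$$\Psi_1'=\alpha'\Psi_2,\qquad \Psi_2'=\alpha'\Psi_3,\qquad \Psi_3'=\rho^3\beta'\Psi_1,\qquad \Psi(0)=(0,0,1).$$
Let $\mathcal I=\int_0^{\bar s}\alpha'^{2/3}\beta'^{1/3}\,ds$. This integral is unchanged by reparametrization, and singular parts contribute nothing to it. For both equations, $2^{1/3}\mathcal I$ is the integral of $m_{\rm ac}^{\,q}$ over the relevant interval. So we must prove that $\ln\Psi_3(\bar s)\sim\rho\,\mathcal I$.

For a constant $\gamma>0$, the function $\mathcal N=(\rho\gamma)^2\Psi_1+\rho\gamma\Psi_2+\Psi_3$ satisfies
$$\mathcal N'\le\rho\max(\gamma\alpha',\gamma^{-2}\beta')\,\mathcal N.$$
We may let $\gamma$ be a positive step function, since each jump changes $\mathcal N$ by a factor bounded independently of $r$. Approximate $((\beta'+\varepsilon)/(\alpha'+\varepsilon))^{1/3}$ by such functions, and let $\varepsilon\to0$. This gives
$$\limsup_{r\to\infty}\rho^{-1}\ln\Psi_i(\bar s)\le\mathcal I,\qquad i=1,2,3.$$

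In the other direction, choose $s_0$ with $\alpha(s_0)>0$. Then $\Psi_1\Psi_2\Psi_3\ge\frac12\alpha(s_0)^3$ at $s_0$. Beyond $s_0$, the inequality between arithmetic and geometric means gives
$$(\ln\Psi_1\Psi_2\Psi_3)'\ge3\rho\,\alpha'^{2/3}\beta'^{1/3}.$$
Letting $\alpha(s_0)\downarrow0$, we get $\liminf\rho^{-1}\ln(\Psi_1\Psi_2\Psi_3)(\bar s)\ge3\mathcal I$. All three upper bounds are therefore attained as limits. ∎

**Proposition 6.5.** *There are $0<\lambda_1<\lambda_2<\cdots$, numbers $b_n(0)>0$ and a constant $C$ such that $D(r)=\prod(1+r/\lambda_n)$ and*
$$b_n(0)\le C\lambda_n,\qquad b_n(0)\prod_{i\ne n}(1-\lambda_n/\lambda_i)^2\ge D(\lambda_n)/C.\tag{6.7}$$
*For every $t\ge0$ there are sets $I,J\subset\mathbb N$ with properties 1–3 of Lemma 6.3. Here $b_n(t)=b_n(0)e^{t/\lambda_n}$ and $\xi=\xi(t,a)$, the functions $D_\pm(\cdot\,;0)$ are given by (6.6), and $C$ is independent of $t$.*

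*Proof.* Approximate $\mu$ weakly by positive measures $\mu^N$ with $N$ atoms in a fixed compact set. Arrange that one atom is at $a$ and at least one is to its right.

The series (6.6) for $\mu^N$ converge locally uniformly to those for $\mu$. In the DP case, the integrands vanish on the diagonals and so extend continuously by zero. In the Novikov case, $\alpha^N\to\alpha$ boundedly almost everywhere. In both cases the $n$th coefficients are at most $C^n/n!$.

By Lemma 6.4, $D$ has order $1/3$. The theorems of Hurwitz and Hadamard give $D=\prod(1+r/\lambda_n)$, with $\lambda_n^N\to\lambda_n>0$. Since $(D^N)'(0)\to D'(0)$, the sequences $(1/\lambda_n^N)_n$ converge in $\ell^1$. Thus the constants in Lemma 6.3 are uniform in $N$, and all products there converge whenever the indicator functions of the index sets converge pointwise.

At $t=0$, Lemma 6.1 and (3.5) give $\sum b_n^N/\lambda_n^N=\int e^y\,d\mu^N\le C$. Also, by (3.1),
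$$\sum_n\frac1{b_n^N}\prod_{i\ne n}\frac{1+\lambda_n^N/\lambda_i^N}{(1-\lambda_n^N/\lambda_i^N)^2}=\frac{V_{N-1}}{U_N}=e^{-x_1}\le C.$$
The last bound is clear for the DP equation and follows from (3.5) for the Novikov equation. Pass to a subsequence along which every $b_n^N(0)$ converges. We obtain (6.7), which forces $b_n(0)>0$ and makes the $\lambda_n$ distinct.

For fixed $t$, pass to a further subsequence along which the indicator functions of the sets from Lemma 6.3 converge pointwise. Since $\xi^N(t,a)\to\xi(t,a)$ by Corollary 4.3, properties 1–3 hold in the limit. ∎

## 7 Long-time behaviour of characteristic curves

**Theorem 7.1.**

(a) *For each $0<\omega<1$, Problem $(1,\omega)$ has a unique solution $(\nu_\omega,X(\omega))$. With $X(0)=0$ and $X(1)=\infty$, the function $X$ is an increasing homeomorphism from $[0,1]$ onto $[0,\infty]$. It satisfies*
$$X(\omega)=4(\omega/3)^{3/4}\quad\text{for }\omega\le\omega_*,\qquad X(\omega)>4(\omega/3)^{3/4}\quad\text{for }\omega>\omega_*.$$

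(b) *Let the initial momentum for the DP or Novikov equation be a finite nonnegative measure with compact support. Define $\kappa$ and $\omega(a)$ by (1.3), and suppose that $\kappa>0$. Then, for every $a\in\mathbb R$,*
$$\lim_{t\to\infty}\frac{\xi(t,a)}{\kappa^{3/4}t^{1/4}}=X(\omega(a)).$$

*Proof.* In Steps 1–4, let $a$ and $\omega=\omega(a)$ be as in Section 6.2. Consider a sequence of times $t\to\infty$ and scales $T\to\infty$ along which
$$\xi(t,a)/T\to X\in\mathbb R,\qquad \kappa^3t/T^4\to\tau\in[0,\infty).$$
Put $\Lambda=(T/\kappa)^3$, and let $I,J$ be the sets from Proposition 6.5 at time $t$.

**Step 1: limit measures.** Consider the measures $T^{-1}\sum\delta_{\lambda_n/\Lambda}$, summed over $\mathbb N$, $I$ or $J$. Since
$$\#\{n:\lambda_n\le r\}\ln2\le\ln D(r)\le Cr^{1/3},$$
each gives mass at most $Cr^{1/3}$ to $(0,r]$. They therefore converge vaguely along a subsequence. The same bound makes the logarithmic kernels uniformly integrable near $0$ and $\infty$.

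By Lemma 6.4, $T^{-1}\ln D(\Lambda r)\to r^{1/3}$, so the first limit is $\sigma$. Call the other two $\nu$ and $\nu'$; both lie between $0$ and $\sigma$. Property 3 with $l=\lceil\Lambda r\rceil$, together with Lemma 6.4, gives
$$p_\nu(-r)\le(1-\omega)r^{1/3}+2X,\qquad p_{\sigma-\nu}(-r)\le\omega r^{1/3}.$$
Hence
$$0\le p_\nu(-r)-(1-\omega)r^{1/3}\le2X,\qquad r>0,\tag{7.1}$$
and the same holds for $\nu'$.

**Step 2: convergence of $F_{I,J}$.** Let $n$ vary along the sequence so that $\lambda_n/\Lambda\to z>0$. Put
$$\Sigma(\mathcal K)=T^{-1}\sum_{i\in\mathcal K\setminus\{n\}}\ln|1-\lambda_n/\lambda_i|.$$
Truncating the logarithm from below, and using the first bound in (6.7), we find
$$\limsup\Sigma(I)\le p_\nu(z),\qquad \limsup\Sigma(I^c)\le p_{\sigma-\nu}(z),\qquad \limsup T^{-1}\ln b_n(0)\le0.$$
On the other hand, the second bound in (6.7) and (5.1) give
$$\liminf\big(2\Sigma(I)+2\Sigma(I^c)+T^{-1}\ln b_n(0)\big)\ge z^{1/3}=2p_\nu(z)+2p_{\sigma-\nu}(z).$$
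So all three upper bounds are limits. Since $t/(T\lambda_n)\to\tau/z$, it follows that
$$T^{-1}\ln F_{I,J}(n)\to\Phi(z):=\frac\tau z+2p_\nu(z)-p_{\nu'}(-z).$$
In the same way, $T^{-1}\ln F_{J,I}(n)$ tends to the function $\Phi'$ obtained by exchanging $\nu$ and $\nu'$.

Every point of $\operatorname{supp}\nu$ is a limit of points $\lambda_n/\Lambda$ with $n\in I$, and likewise for the other three supports. For these indices, $n=O(T)$ and $\lambda_n=O(T^3)$. Properties 1 and 2 therefore become
$$\Phi(z)+\Phi'(z')\le2X\quad\text{on }\operatorname{supp}(\sigma-\nu)\times\operatorname{supp}(\sigma-\nu'),$$
$$\Phi(z)+\Phi'(z')\ge2X\quad\text{on }\operatorname{supp}\nu\times\operatorname{supp}\nu'.$$

By (7.1), both $\nu$ and $\nu'$ have contact points. Let $Y$ and $Y'$ be the values of $\Phi$ and $\Phi'$ at such points. Then $Y+Y'=2X$. Moreover, $\Phi\ge Y$ on $\operatorname{supp}\nu$ and $\Phi\le Y$ on $\operatorname{supp}(\sigma-\nu)$, and the same holds with primes.

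**Step 3: the two measures coincide.** Suppose that $\delta=\nu-\nu'\ne0$. By (7.1), the numbers $C_\pm=\sup_{r\ge0}(\pm p_\delta(-r))$ are finite, and they are nonnegative. We have
$$\Phi(z)-\Phi'(z)=2p_\delta(z)+p_\delta(-z).$$
Wherever $2p_\delta(z)>Y-Y'+C_-$, either $\Phi(z)>Y$ or $\Phi'(z)<Y'$, so $\delta\ge0$ near $z$. Lemma 5.2 gives $2C_+\le Y-Y'+C_-$. By symmetry, $2C_-\le Y'-Y+C_+$.

Adding these gives $C_+=C_-=0$, so $\delta=0$, a contradiction. Thus $\nu=\nu'$ and $Y=Y'=X$. We have shown that $(\nu,X)$ solves Problem $(\tau,\omega)$.

**Step 4: the scale.** By (2.1), $\xi(t,a)\ge a$. If $\xi(t,a)/t^{1/4}\to\infty$ along some sequence, take $T=\xi(t,a)$. We get a solution of Problem $(0,\omega)$ with $X=1$. By (5.1), the pair $((1-\omega)\sigma,0)$ also solves that problem, which contradicts Lemma 5.3.

So $\xi(t,a)=O(t^{1/4})$, and we may take $T=\kappa^{3/4}t^{1/4}$. Every subsequential limit of $\xi(t,a)/T$ then comes from a solution of Problem $(1,\omega)$. That solution is unique by Lemma 5.3. This proves (b) for the labels under consideration.

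**Step 5: proof of (a).** Apply Step 4 with $m(\cdot,0)=1_{[0,1]}$ and $a=\omega$. This gives existence for every $\omega\in(0,1)$, together with the bound (7.1). Lemma 5.3 gives uniqueness and strict monotonicity. Proposition 5.4 gives the explicit statements, including continuity at $0$.

Suppose that $\omega_i\to\omega\in(0,1]$ and $X(\omega_i)\to X<\infty$. Along a subsequence, the densities $d\nu_{\omega_i}/d\sigma$ converge weak-$*$ in $L^\infty(\sigma)$ to the density of some $\nu$. The potentials converge locally uniformly, because $z\mapsto\ln|1-z/\cdot|$ is continuous into $L^1(\sigma)$. Hence $(\nu,X)$ satisfies (7.1) and the inequalities of Definition 5.1.

If $\omega<1$, uniqueness gives $X=X(\omega)$. With monotonicity, this proves continuity on $(0,1)$. If $\omega=1$, then (7.1) forces $\nu=0$, and we get $1/z\le X$ for all $z>0$, which is impossible. So $X(\omega)\to\infty$ as $\omega\to1$.

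**Step 6: the remaining labels.** The function $\omega(\cdot)$ is continuous and nondecreasing, with range $[0,1]$. The labels already treated give all but countably many of its values. Since $\xi(t,\cdot)$ is increasing, $\xi(t,a)\ge a$, and $X$ is continuous, part (b) follows for every $a$ by squeezing. ∎

**Corollary 7.2.** *Under the assumptions of Theorem 7.1(b), for every $y>0$,*
$$\lim_{t\to\infty}\frac1\kappa\int_{-\infty}^{y\kappa^{3/4}t^{1/4}}m_{\rm ac}(x,t)^q\,dx=X^{-1}(y).$$
*For $y\le X(\omega_*)$, the limit equals $3(y/4)^{4/3}$.*

*Proof.* For both equations, $m_{\rm ac}(\xi,t)=w^3m_{\rm ac}(a,0)$ and $\partial_a\xi=w^{-3q}$ almost everywhere. So the integral of $m_{\rm ac}^{\,q}$ up to $\xi(t,a)$ equals $\kappa\,\omega(a)$ at all times. Now apply Theorem 7.1. ∎

**Example 7.3.** Let $m(\cdot,0)$ be the indicator function of $[0,1]$ plus any finite sum of positive point masses. Then $\kappa=1$, and for both equations
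$$\xi(t,a)\sim4(a/3)^{3/4}\,t^{1/4},\qquad 0<a\le\omega_*.$$
This holds even when $a$ is the position of one of the peakons. Without the indicator function, that peakon would have a positive asymptotic speed, by (3.1) and (3.2).

**Remark 7.4.** For $0<\omega(a)\le\omega_*$, the limit of $\xi(t,a)/t^{1/4}$ depends only on the momentum behind the particle. The resulting curves are the characteristics of the DP ramp solution $u=x/(4t)$, known from Degasperis, Holm and Hone [3] and Holm and Staley [7]. Above $\omega_*$, the function $X$ is determined by Definition 5.1, but we have not found it in closed form. We have also not treated the asymptotics for momentum with unbounded support or changing sign.
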